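\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}

\title{The fractional parabolic inverse problem for general jump kernels and for the gauge covariant magnetic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{ABSTRACT.}\,
We consider nonlocal parabolic equations whose jump kernel, inside a bounded domain, is an unknown measurable function of two space variables and of time. Jumps to the exterior follow a stable law with an unknown anisotropy that is continuous in space. We show that exterior partial measurements determine the kernel and the potential. We also solve the parabolic and the stationary Calder\'on problem for the gauge covariant magnetic fractional Laplacian, with data on arbitrarily thin shells.

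\section{Introduction}
Anomalous transport in a heterogeneous medium is modelled by a kernel $K(x,y,t)$, the rate at which particles jump between $x$ and $y$ at time $t$. This rate typically behaves like $|x-y|^{-n-2s}$ and depends on the direction of the jump; see \cite{MBB}. The basic inverse problem is to find $K$ in a domain $\Omega$ from measurements in the exterior $\Omega_e$.

The subject began with Ghosh, Salo and Uhlmann \cite{GSU}, who recovered the potential in $(-\Delta)^s+q$ by unique continuation and Runge approximation. Parabolic equations were then treated in \cite{LLR,RS}, and magnetic perturbations in \cite{CoviM,Li1}. Our starting point is the work of Li \cite{Li2}. There a time-dependent magnetic potential, which enters the kernel through the factor
\begin{equation}\label{cos}
\cos\big((x-y)\cdot A(\tfrac{x+y}{2},t)\big),
\end{equation}
is recovered up to sign, together with $q(x,t)$, from measurements far from $\Omega$. In these works the interaction between $\Omega$ and the measurement sets is known in advance.

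When this interaction is unknown, the available results need a kernel of a special form. Products $\gamma^{1/2}(x)\gamma^{1/2}(y)|x-y|^{-n-2s}$ are treated in \cite{LRZ} for time-dependent $\gamma$ and in \cite{UZ} for bounded measurable $\gamma$. The anisotropic result of \cite{CoviA} compares two kernels whose ratio is such a product of scalar factors. Spectral powers of Laplace--Beltrami operators are treated in \cite{FGKRSU,FKU}. For translation invariant stable kernels, potentials are recovered in \cite{CGR} and the angular density in \cite{Lin}.

Here we study kernels that have no product structure, are not translation invariant, and do not come from a differential operator. Let $I=(0,T)$ and $Q=\Omega\times I$. Let $K$ be a complex measurable function on $\R^n\times\R^n\times I$ such that, for some $c,C,\delta>0$,
\begin{equation}\label{K}
\begin{gathered}
K(y,x,t)=\overline{K(x,y,t)},\qquad |K(x,y,t)|\leq C|x-y|^{-n-2s},\\
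|K|\geq c|x-y|^{-n-2s}\quad\text{and}\quad \big|K/|K|-1\big|\leq C|x-y|\qquad\text{for }|x-y|\leq\delta.
\end{gathered}
\end{equation}
The associated operator is formally
$$\cL_{K(t)}u(x):=\mathrm{p.v.}\int\big(|K(x,y,t)|u(x)-K(x,y,t)u(y)\big)\,dy.$$
Positive kernels describe symmetric jump processes, and the phase of $K$ describes a magnetic field. For $q\in L^\infty(Q)$ the problem
\begin{equation}\label{iep}
\left\{
\begin{aligned}
\partial_tu+\cL_{K(t)}u+q(t)u&=0\quad\text{in }Q\\
u&=g\quad\text{in }\Omega_e\times I\\
u&=0\quad\text{in }\R^n\times\{0\}
\end{aligned}
\right.
\end{equation}
has a unique solution $u_g$. The Dirichlet-to-Neumann map is $\Lambda_{K,q}g:=\cL_Ku_g|_{\Omega_e\times I}$. Given open sets $W_1,W_2\subset\Omega_e$, possibly disjoint, we ask what follows from
\begin{equation}\label{IDN}
\Lambda_{K_1,q_1}g|_{W_2\times I}=\Lambda_{K_2,q_2}g|_{W_2\times I}\qquad\text{for all }g\in C_c^\infty(W_1\times I).
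\end{equation}

Under (\ref{K}) alone uniqueness is false, even with full data (Proposition \ref{counter}). We assume that the medium is homogeneous in some open set $E\subset\Omega_e$, in the sense that
\begin{equation}\label{tail}
K(x,y,t)=a\Big(x,t,\frac{y-x}{|y-x|}\Big)|y-x|^{-n-2s},\qquad (x,t)\in Q,\ y\in E.
\end{equation}
The \emph{profile} $a$ is an unknown bounded Borel function on $Q\times\Sp$, where $\Sp$ is the unit sphere. Nothing beyond (\ref{K}) is required of $K$ on $\Omega\times\Omega$. We call the profile
\begin{itemize}
\item \emph{analytic} if $|\partial_z^\beta[a(x,t,z/|z|)]|\leq C^{|\beta|+1}\beta!$ for all $\beta$, all $|z|=1$ and all $(x,t)\in Q$;
\item \emph{regular} if for a.e.\ $t$ we have $a(x,t,\theta)=\rho(x,t)b(x,t,\theta)$, where $\rho(\cdot,t)>0$ is measurable and $b(\cdot,t,\cdot)$ is positive and continuous on $\bar\Omega\times\Sp$.
\end{itemize}
The first condition concerns the direction only and asks for no regularity in $(x,t)$.

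We say that an open set \emph{surrounds} a compact set $\Sigma$ if it contains $\partial D$ for some bounded convex open set $D\supset\Sigma$. An open set $W\subset\Omega_e$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $W\cap E$ surrounds $\bar\Omega$;
\item[(b)] the profiles in question are analytic and $W\cap E$ meets the unbounded component of $\Omega_e$.
\end{itemize}
So $W$ may be an arbitrarily thin shell in case (a) and an arbitrarily small ball in case (b). Our main result is the following.

\begin{thm}\label{main}
For $j=1,2$ let $K_j$ satisfy (\ref{K}) and (\ref{tail}), with the same set $E$ and with profile $a_j\geq0$. Let $q_j\in L^\infty(Q)$, let $W_1,W_2$ be admissible, and assume (\ref{IDN}).
\begin{itemize}
\item[(i)] The even parts in $\theta$ of $a_1$ and $a_2$ agree a.e.
\item[(ii)] Suppose also that $a_1$ is regular, and put $Y=\Omega\cup E\cup W_1\cup W_2$. Then $K_1=K_2$ a.e.\ in $\Omega\times Y\times I$, and
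$$q_1+\int_{\R^n\setminus Y}|K_1|\,dy=q_2+\int_{\R^n\setminus Y}|K_2|\,dy\qquad\text{a.e. in }Q.$$
In particular, if $E\cup W_1\cup W_2=\Omega_e$, then $K_1=K_2$ a.e.\ in $\Omega\times\R^n\times I$ and $q_1=q_2$.
\end{itemize}
\end{thm}

\begin{remark}
Condition (\ref{tail}) holds with $E=\Omega_e$ whenever $|x-y|^{n+2s}K$ depends only on the direction of $y-x$ and on the values at $x$ and $y$ of a material parameter that is constant in $\Omega_e$. An example is
$$K=\big((x-y)\cdot(\gamma(x,t)+\gamma(y,t))(x-y)\big)^{-(n+2s)/2},$$
where $\gamma$ is a bounded measurable, uniformly positive symmetric matrix equal to the identity in $\Omega_e$. The profile is even and analytic. By (i), data on two small balls determine $\gamma(x,t)$, and there is no diffeomorphism gauge.

For the Euclidean background kernel, the operator in \cite{Li2} is $\cL_K$ plus a bounded potential determined by $K$, where $K$ is a multiple of $|x-y|^{-n-2s}$ times (\ref{cos}). If $\operatorname{supp}A(t)\subset\Omega\subset\{|x|<r\}$, then (\ref{tail}) holds on $E=\{|y|>3r\}$ with a constant profile. After shrinking $W_1,W_2\subset E$ to disjoint sets, (ii) gives the conclusion of \cite{Li2} for $A$ and $q$ that are only bounded and measurable.
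\end{remark}

The midpoint rule in (\ref{cos}) is not gauge covariant. The covariant singular integral operator (see \cite{Ich,IMP}) has the kernel
$$K_A(x,y,t):=c_{n,s}\frac{e^{i\int_y^xA(t)}}{|x-y|^{n+2s}},\qquad \int_y^xA(t):=(x-y)\cdot\int_0^1A(y+\tau(x-y),t)\,d\tau,$$
where $\cL_{K_0}=(-\Delta)^s$. Jumps out of $\Omega$ now feel the magnetic field however long they are, so the argument of \cite{Li1,Li2} does not apply for any choice of measurement sets. We know of no earlier uniqueness result for this operator.

\begin{thm}\label{mag}
Let $\Sigma\supset\bar\Omega$ be compact and convex, and let the open sets $W_1,W_2\subset\R^n\setminus\Sigma$ surround $\Sigma$. For $j=1,2$ let $A_j\in C^\infty(\R^n\times[0,T];\R^n)$ vanish for $x\notin\Sigma$, let $K_j=K_{A_j}$, and let $q_j\in L^\infty(Q)$.
\begin{itemize}
\item[(i)] The identity (\ref{IDN}) holds if and only if
$$A_2=A_1+\nabla\phi\ \text{ in }\R^n\times I,\qquad q_2=q_1-i\partial_t\phi\ \text{ in }Q$$
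for a real $\phi\in C^\infty(\R^n\times[0,T])$ that vanishes for $x\notin\Sigma$. For real potentials this gives $q_1=q_2$.
\item[(ii)] Let $A_j,q_j$ be independent of $t$, and assume that $0$ is not a Dirichlet eigenvalue of $\cL_{K_j}+q_j$ in $\Omega$. The Dirichlet-to-Neumann maps of the equations $(\cL_{K_j}+q_j)u=0$ agree in $W_2$ for all data in $C_c^\infty(W_1)$ if and only if $dA_1=dA_2$ and $q_1=q_2$.
\end{itemize}
\end{thm}

The proofs rest on three facts. First, the tail of a function supported in $\Omega$ can be continued from a shell to infinity, even for a measurable profile (Lemma \ref{shell}). Second, integrating (\ref{tail}) over distant hyperplanes produces plane waves in $\Omega$ whose amplitude is the cosine transform of the profile, and the exterior data that do this can be chosen to be the same for both kernels (Proposition \ref{waves}). Third, for a regular profile these waves are complete (Proposition \ref{radon}). This last fact is an injectivity theorem for a class of weighted Radon transforms with continuous weights. Injectivity is known for positive analytic weights \cite{BQ} and fails for general positive weights \cite{Bo,GN}; we obtain it from a maximum principle.

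The duality argument for approximation goes back, in this setting, to \cite{GSU}. Analytic continuation in case (b), and the far field separation of direct jumps in Theorem \ref{mag}(ii), were used for translation invariant kernels in \cite{Lin}. We do not settle the stationary analogue of Theorem \ref{main}, nor whether regularity of the profile is needed in its part (ii).

Section 2 contains the notation and two uniqueness statements. Section 3 treats problem (\ref{iep}). In Section 4 we prove the approximation results and both theorems, and we give two counterexamples. Two technical estimates are left to the Appendix.

\section{Preliminaries}
We use the following conventions.
\begin{itemize}
\item $n\geq2$, $0<s<1$ and $T>0$ are fixed.
\item $\Omega\subset\R^n$ is a bounded Lipschitz domain and $\Omega_e=\R^n\setminus\bar\Omega$.
\item Functions are complex-valued unless stated otherwise, and $u(t)=u(\cdot,t)$.
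\item $(\cdot,\cdot)$ and $(\cdot,\cdot)_Q$ are the inner products of $L^2(\Omega)$ and $L^2(Q)$.
\item Integrals without a domain are over $\R^n$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
\end{itemize}

\subsection{Function spaces}
Let $V=\tilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and let $V^*$ be its antidual. The embeddings $V\subset L^2(\Omega)\subset V^*$ are dense and compact. For each $\delta>0$,
\begin{equation}\label{gag}
\|u\|_{H^s}^2\simeq\|u\|_{L^2}^2+\iint_{|x-y|\leq\delta}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dxdy.
\end{equation}

\subsection{The operator $\cL_{K(t)}$}
Put $\sigma=K/|K|$, with $\sigma=1$ where $K=0$. We define $\cL_{K(t)}$ by the Hermitian form
$$\cE_t(u,v):=\frac12\iint\big(u(x)-\sigma u(y)\big)\overline{\big(v(x)-\sigma v(y)\big)}\,|K(x,y,t)|\,dxdy.$$
If $u$ and $v$ have disjoint compact supports, then
\begin{equation}\label{disj}
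\cE_t(u,v)=-\iint K(x,y,t)u(y)\overline{v(x)}\,dxdy.
\end{equation}

\begin{lemma}\label{form}
For $u,v\in H^s(\R^n)$ we have, uniformly in $t$,
$$|\cE_t(u,v)|\leq C\|u\|_{H^s}\|v\|_{H^s},\qquad \cE_t(u,u)\geq c\|u\|_{H^s}^2-C\|u\|_{L^2}^2.$$
\end{lemma}
\begin{proof}
By (\ref{K}), $|\sigma-1|\leq C\min(1,|x-y|)$. Hence $\iint|\sigma-1|^2|u(y)|^2|K|\leq C\|u\|_{L^2}^2$. Write $u(x)-\sigma u(y)=u(x)-u(y)+(1-\sigma)u(y)$ and use (\ref{K}) and (\ref{gag}).
\end{proof}

For $\theta\in\Sp$ let $|\theta\cdot\nabla|^{2s}$ be the Fourier multiplier with symbol $|\theta\cdot\xi|^{2s}$. For some $c_s>0$,
\begin{equation}\label{dir}
|\theta\cdot\nabla|^{2s}u(x)=c_s\int_0^\infty\big(2u(x)-u(x+r\theta)-u(x-r\theta)\big)\frac{dr}{r^{1+2s}}.
\end{equation}
This formula also defines the operator on bounded $C^2$ functions. For a bounded function $b$ on $\R^n\times\Sp$ we set
$$P_bu(x):=\int_\Sp b(x,\theta)\,|\theta\cdot\nabla|^{2s}u(x)\,d\theta.$$
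The symbol of $P_b$ is $\int_\Sp|\theta\cdot\xi|^{2s}b(x,\theta)\,d\theta$. By Minkowski's inequality, for each measurable $X\subset\R^n$,
\begin{equation}\label{Pb}
\|P_bu\|_{L^2(X)}\leq|\Sp|\sup_{X\times\Sp}|b|\;\|u\|_{H^{2s}}.
\end{equation}
The next fact is classical.

\begin{lemma}\label{cosine}
If $a\in L^\infty(\Sp)$ and $\int_\Sp|\theta\cdot\xi|^{2s}a(\theta)\,d\theta=0$ for all $\xi$, then $a$ is odd.
\end{lemma}
\begin{proof}
We have $P_a=0$. For $u\in C_c^\infty(\R^n\setminus\{0\})$, the equation $P_au(0)=0$ and (\ref{dir}) give
$\int(a(z/|z|)+a(-z/|z|))|z|^{-n-2s}u(z)\,dz=0$.
\end{proof}

\subsection{Two uniqueness statements}
The function $F$ in the following lemma need not be analytic. The point is that its moments over suitable convex hypersurfaces are.

\begin{lemma}\label{shell}
Let $D$ be a bounded convex open set. Let $\nu$ be a finite complex Borel measure with compact support in $D\times\Sp\times[0,\infty)$. Suppose $F\in L^1_{\mathrm{loc}}(\R^n\setminus\bar D)$ satisfies
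\begin{equation}\label{rays}
\int F\varphi\,dy=\int\Big(\int_0^\infty\frac{\varphi(x+r\theta)}{(r+d)^{1+2s}}\,dr\Big)d\nu(x,\theta,d),\qquad\varphi\in C_c(\R^n\setminus\bar D).
\end{equation}
If $F=0$ a.e.\ near $\partial D$, then $F=0$ a.e.\ in $\R^n\setminus\bar D$.
\end{lemma}
\begin{proof}
Let $D'\supset\bar D$ be a bounded convex open set with $F=0$ in $D'\setminus\bar D$. By separation and compactness there are affine functions $l_1,\dots,l_m$, all negative on $\bar D$, with $\max_kl_k>0$ on $\partial D'$. For large $L$ the convex analytic function $\Psi=\sum_ke^{Ll_k}$ satisfies $\Psi<1$ on $\bar D$ and $\Psi>2$ on $\partial D'$. By convexity, $\{\Psi\leq2\}\subset D'$ and $\Psi\to\infty$ at infinity.

For $x\in D$, $\theta\in\Sp$ and $\mu>1$, the equation $\Psi(x+r\theta)=\mu$ has exactly one solution $r>0$. At this solution $\theta\cdot\nabla\Psi>0$, again by convexity. By the implicit function theorem, $r=r(x,\theta,\mu)$ is real analytic.

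Let $h$ be a polynomial and $g\in C_c(1,\infty)$. Taking $\varphi=h\,g(\Psi)$ in (\ref{rays}) gives
$$\int Fh\,g(\Psi)\,dy=\int_1^\infty g(\mu)J(\mu)\,d\mu,\qquad J(\mu):=\int\frac{h(x+r\theta)}{(r+d)^{1+2s}}\,\frac{\partial r}{\partial\mu}\,d\nu.$$
The integrand of $J$ is jointly analytic and $\nu$ has compact support, so $J$ is analytic on $(1,\infty)$. It vanishes on $(1,2)$, hence everywhere. Thus all moments of the compactly supported function $Fg(\Psi)$ vanish, and $F=0$ a.e.\ in $\{\Psi>1\}$. This set contains $\R^n\setminus D'$.
\end{proof}

\begin{prop}\label{radon}
Let $b$ be positive and continuous on $\bar\Omega\times\Sp$, and put $p(x,\xi)=\int_\Sp|\theta\cdot\xi|^{2s}b(x,\theta)\,d\theta$. If $v\in L^2(\Omega)$ and
\begin{equation}\label{slice}
\int_\Omega v(x)p(x,\xi)e^{ix\cdot\xi}\,dx=0\qquad\text{for all }\xi\in\R^n,
\end{equation}
then $v=0$.
\end{prop}
Condition (\ref{slice}) says that the integrals of $v$ over the hyperplanes $x\cdot\omega=\mathrm{const}$, with weight $p(x,\omega)$, vanish.
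\begin{proof}
Since $p$ is real and even in $\xi$, we may assume that $v$ is real. Extend $b$ to a positive continuous function on $\R^n\times\Sp$ that equals $1$ for large $|x|$. By Fourier inversion, (\ref{Pb}) and density,
\begin{equation}\label{adj}
\int_\Omega v\,P_bu\,dx=0,\qquad u\in H^{2s}(\R^n).
\end{equation}
Choose smooth $b_k\geq\frac12\inf b$, equal to $1$ for large $|x|$, with $b_k\to b$ uniformly. Let $\lambda$ be the number given for $b$ by Lemma \ref{solve}. Let $f\in C_c^\infty(\Omega)$ be real with $|f|\leq1$. For large $k$ that lemma provides real functions $u_k$, bounded in $H^{2s}(\R^n)$, such that
$$(\lambda+P_{b_k})u_k=f\quad\text{in }\R^n.$$

The symbol of $P_{b_k}$ is smooth for $\xi\neq0$, as one sees by rotating the variable $\theta$. It is homogeneous in $\xi$, at least $c|\xi|^{2s}$, and independent of $x$ for large $|x|$. So $P_{b_k}$ is an elliptic operator with symbol in $S^{2s}_{1,0}$, plus a low frequency part that maps $L^2$ into every $H^m$. Hence $u_k\in H^m(\R^n)$ for all $m$. In particular $u_k$ is smooth and tends to $0$ at infinity.

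Next we construct a barrier. Fix a nonzero $\eta\in C_c^\infty(\Omega_e)$ with $0\leq\eta\leq1$. By (\ref{dir}) there are $c_0,C_0>0$, independent of $k$, such that $P_{b_k}\eta\leq-c_0$ in $\Omega$ and $|P_{b_k}\eta|\leq C_0$ in $\R^n$. Put
$$\kappa=(c_0+\lambda+C_0)^{-1},\qquad\psi=1-\kappa(c_0+\lambda\eta).$$
The function
$$(\lambda+P_{b_k})\psi=\lambda\big(1-\kappa(c_0+\lambda\eta+P_{b_k}\eta)\big)$$
is nonnegative in $\R^n$ and at least $\lambda$ in $\Omega$. So $z=\psi\pm\lambda u_k$ satisfies $(\lambda+P_{b_k})z\geq0$, and $z\to1-\kappa c_0>0$ at infinity. At a negative minimum of $z$, (\ref{dir}) would give $(\lambda+P_{b_k})z<0$. Hence $z\geq0$, and so $|\lambda u_k|\leq1-\kappa c_0$ in $\Omega$.

Now (\ref{adj}) and (\ref{Pb}) give, as $k\to\infty$,
$$\int_\Omega vf=\int_\Omega v\,\lambda u_k+\int_\Omega v\,P_{b_k-b}u_k\leq(1-\kappa c_0)\|v\|_{L^1}+o(1).$$
Taking the supremum over $f$ we get $\|v\|_{L^1}\leq(1-\kappa c_0)\|v\|_{L^1}$. Thus $v=0$.
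\end{proof}

\section{Initial Exterior Problem}
Let $K$ satisfy (\ref{K}) and let $q\in L^\infty(Q)$.

\subsection{The evolution operators}
The forms $\cE_t(u,v)+(q(t)u,v)$ are measurable in $t$. By Lemma \ref{form} they are uniformly bounded on $V$, and uniformly coercive after adding a multiple of $(u,v)$. The theorem of Lions \cite[Chapter XVIII]{DL} therefore gives the following.

\begin{prop}\label{lions}
Let $0\leq\tau<\tau'\leq T$, $w_0\in L^2(\Omega)$ and $F\in L^2(\tau,\tau';V^*)$. The problem
$$\partial_tw+\cL_{K(t)}w+q(t)w=F,\qquad w(\tau)=w_0$$
has a unique solution in $L^2(\tau,\tau';V)\cap H^1(\tau,\tau';V^*)$. It is continuous with values in $L^2(\Omega)$, and
$$\sup_t\|w(t)\|_{L^2}\leq C\big(\|w_0\|_{L^2}+\|F\|_{L^2(\tau,\tau';V^*)}\big)$$
with $C$ independent of $\tau,\tau'$.
\end{prop}

We write $w(t)=U(t,\tau)w_0$ when $F=0$. We write $w=\cG F$ when $w_0=0$ and $(\tau,\tau')=I$. The proposition also applies, backwards in time, to the dual operator $-\partial_t+\cL_{K(t)}+\bar q(t)$. Pairing forward and backward solutions shows that the adjoint $\cG^*$ in $L^2(Q)$ is the dual solution operator with zero value at $t=T$. It also gives Duhamel's formula
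\begin{equation}\label{duhamel}
\cG F(t)=\int_0^tU(t,\tau)F(\tau)\,d\tau,\qquad F\in L^2(Q).
\end{equation}

\begin{lemma}\label{cont}
The operators $U(t,\tau)$, $0\leq\tau\leq t\leq T$, are uniformly bounded on $L^2(\Omega)$ and strongly continuous in $(t,\tau)$.
\end{lemma}
\begin{proof}
Boundedness and continuity in $t$ are part of Proposition \ref{lions}. For $\psi\in V$, the function $U(\cdot,\tau)\psi-\psi$ solves the equation with zero initial value and source $-(\cL_K+q)\psi$. Hence
$$\|U(t,\tau)\psi-\psi\|_{L^2}\leq C(t-\tau)^{1/2}\|\psi\|_V.$$
Since $U(t,\tau)=U(t,\tau')U(\tau',\tau)$ for $\tau\leq\tau'\leq t$, this gives continuity in $\tau$, uniformly in $t$. The case $\psi\in L^2(\Omega)$ follows by density.
\end{proof}

\subsection{Well-posedness}
For $g\in C_c^\infty(\Omega_e\times I)$ define $Bg\in L^\infty(Q)$ by
$$Bg(x,t):=\int K(x,y,t)g(y,t)\,dy.$$
The same formula defines $Bf$ for time-independent $f\in C_c^\infty(\Omega_e)$. By (\ref{disj}), $\cE_t(g(t),v)=-(Bg(t),v)$ for $v\in V$. So (\ref{iep}) has exactly one solution with $u-g\in L^2(I;V)\cap H^1(I;V^*)$, namely
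$$u_g=g+\cG Bg.$$

\section{Inverse Problem}
An index $j$ indicates that an object belongs to $(K_j,q_j)$.

\subsection{Dirichlet-to-Neumann map}
For $g,h\in C_c^\infty(\Omega_e\times I)$ we define
\begin{equation}\label{DN}
\langle\Lambda_{K,q}g,h\rangle:=\int_I\cE_t(u_g(t),h(t))\,dt=\int_I\cE_t(g(t),h(t))\,dt-(\cG Bg,Bh)_Q.
\end{equation}
The operators $B_1$ and $B_2$ are both unknown, so we follow them together. For an open set $W\subset\Omega_e$ let $\cX(W)$ be the closure in $L^2(Q)\times L^2(Q)$ of
$$\{(B_1f,B_2f):f\in C_c^\infty(W)\}.$$

\begin{prop}\label{gram}
Assume (\ref{IDN}). If $(F_1,F_2)\in\cX(W_1)$ and $(H_1,H_2)\in\cX(W_2)$, then
\begin{align}
(U_1(t,\tau)F_1(\tau),H_1(t))&=(U_2(t,\tau)F_2(\tau),H_2(t))&&\text{for a.e. }0<\tau<t<T,\label{gram1}\\
(F_1(t),H_1(t))&=(F_2(t),H_2(t))&&\text{for a.e. }t\in I.\label{gram2}
\end{align}
\end{prop}
\begin{proof}
As elements of $L^2(\{\tau<t\})$, both sides of (\ref{gram1}) depend continuously on $F_j$ and $H_j$. So we may assume $F_j=B_jf$ and $H_j=B_jf'$, with $f\in C_c^\infty(W_1)$ and $f'\in C_c^\infty(W_2)$. Take real $\chi_1,\chi_2\in C_c^\infty(I)$ with $\operatorname{supp}\chi_1$ to the left of $\operatorname{supp}\chi_2$. For $g=\chi_1f$ and $h=\chi_2f'$ the first term on the right of (\ref{DN}) vanishes. By (\ref{duhamel}),
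$$\langle\Lambda_{K_j,q_j}g,h\rangle=-\iint_{\tau<t}\chi_1(\tau)\chi_2(t)\,(U_j(t,\tau)F_j(\tau),H_j(t))\,d\tau dt.$$
Varying $\chi_1,\chi_2$ proves (\ref{gram1}).

Let $t_0$ be a Lebesgue point of the four $L^2(\Omega)$-valued functions $F_j,H_j$. Average (\ref{gram1}) over $t_0-\epsilon<\tau<t_0<t<t_0+\epsilon$ and let $\epsilon\to0$. By Lemma \ref{cont} the limit is (\ref{gram2}) at $t_0$.
\end{proof}

\subsection{Runge approximation}
With a profile $a$ we associate the symbol and the plane waves
$$p(x,t,\xi):=\int_\Sp|\theta\cdot\xi|^{2s}a(x,t,\theta)\,d\theta,\qquad e^\xi(x,t):=p(x,t,\xi)e^{ix\cdot\xi}.$$
The symbol is homogeneous of degree $2s$ in $\xi$. It is continuous in $\xi$, uniformly in $(x,t)$.

\begin{prop}\label{waves}
Let $K_1,K_2$ satisfy (\ref{tail}), with profiles that may be complex. If $W$ is admissible, then $(e_1^\xi,e_2^\xi)\in\cX(W)$ for all $\xi\in\R^n$.
\end{prop}
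\begin{proof}
Let $(v_1,v_2)$ be orthogonal to $\cX(W)$. We must show that it is orthogonal to $(e_1^\xi,e_2^\xi)$. The function
$$F(y):=\sum_{j=1}^2\int_Qa_j\Big(x,t,\frac{y-x}{|y-x|}\Big)\frac{\overline{v_j(x,t)}}{|y-x|^{n+2s}}\,dxdt,\qquad y\in\Omega_e,$$
vanishes a.e.\ in $W\cap E$. In case (a), polar coordinates centred at $x$ give (\ref{rays}) with $d=0$, so Lemma \ref{shell} applies. In case (b), $F$ is real analytic in $\Omega_e$. In both cases there is $R>\sup_\Omega|x|$ with $F=0$ a.e.\ in $\{|y|>R\}$.

Fix $\omega\in\Sp$ and $g\in C_c(R,\infty)$. For $x\in\Omega$ put $y=x+r\theta$ and then $\mu=x\cdot\omega+r\theta\cdot\omega$. Only directions with $\theta\cdot\omega>0$ contribute, and we obtain
$$\int a_j\Big(x,t,\frac{y-x}{|y-x|}\Big)\frac{g(y\cdot\omega)}{|y-x|^{n+2s}}\,dy=\alpha_j(x,t,\omega)\int_R^\infty\frac{g(\mu)\,d\mu}{(\mu-x\cdot\omega)^{1+2s}},$$
where $\alpha_j(x,t,\omega)=\int_\Sp(\theta\cdot\omega)_+^{2s}a_j(x,t,\theta)\,d\theta$. All integrals converge absolutely. Since $\int F(y)g(y\cdot\omega)\,dy=0$ for every such $g$,
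$$\sum_j\int_Q\alpha_j(x,t,\omega)\,\overline{v_j}\;(\mu-x\cdot\omega)^{-1-2s}\,dxdt=0,\qquad\mu>R.$$
All Taylor coefficients of $(1-z)^{-1-2s}$ at $0$ are positive. Expanding in $1/\mu$, we may therefore replace $(\mu-x\cdot\omega)^{-1-2s}$ by any power $(x\cdot\omega)^k$, and hence by $e^{i\lambda x\cdot\omega}$ for any $\lambda\in\R$. Add the resulting identities for $(\lambda,\omega)$ and $(-\lambda,-\omega)$, and multiply by $|\lambda|^{2s}$. This gives $\sum_j(e_j^{\lambda\omega},v_j)_Q=0$.
\end{proof}

\begin{cor}\label{runge}
Let $K$ satisfy (\ref{K}) and (\ref{tail}) with a regular profile. For a.e.\ $t$, the functions $e^\xi(t)$, $\xi\in\mathbb Q^n$, span a dense subspace of $L^2(\Omega)$. If $W$ is admissible, then $\{u_g|_Q:g\in C_c^\infty(W\times I)\}$ is dense in $L^2(Q)$.
\end{cor}
\begin{proof}
Fix $t$ with $a=\rho b$ as in the definition. Then $\rho(t)$ is bounded and positive. If $v$ is orthogonal to $e^\xi(t)$ for rational $\xi$, then by continuity this holds for all $\xi$. Proposition \ref{radon} gives $\rho(t)\bar v=0$, so $v=0$.

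By Proposition \ref{waves} with $K_1=K_2=K$, the closure of $\{Bg\}$ contains $\chi e^\xi$ for all $\chi\in C_c^\infty(I)$. So this closure is $L^2(Q)$. Finally, $\cG$ has dense range in $L^2(Q)$ because $\cG^*$ is injective.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
\textbf{The profile.} By Proposition \ref{waves} we may use
$$F_j=\lambda^{-2s}e_j^{\lambda\omega+\zeta},\qquad H_j=\lambda^{-2s}e_j^{\lambda\omega}$$
in (\ref{gram2}), for any $\lambda>0$, $\omega\in\Sp$ and $\zeta\in\R^n$. So for $\chi\in C_c^\infty(I)$ the integral
$$\int_Q\chi(t)\,p_j(x,t,\omega+\zeta/\lambda)\,p_j(x,t,\omega)\,e^{ix\cdot\zeta}\,dxdt$$
does not depend on $j$. Let $\lambda\to\infty$. Since $\chi$ and $\zeta$ are arbitrary, $p_1(\cdot,\cdot,\omega)^2=p_2(\cdot,\cdot,\omega)^2$ a.e.\ in $Q$. The symbols are nonnegative and continuous in $\omega$. Hence $p_1(x,t,\cdot)=p_2(x,t,\cdot)$ for a.e.\ $(x,t)$, and Lemma \ref{cosine} proves (i).

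From now on $a_1$ is regular. We write $e^\xi$ for $e_1^\xi=e_2^\xi$.

\textbf{The exterior jumps.} Let $f\in C_c^\infty(W_1)$. Use (\ref{gram2}) with $F_j=B_jf$ and $H_j=e^\xi$, $\xi\in\mathbb Q^n$. By Corollary \ref{runge}, $B_1f=B_2f$. Exchanging the roles of $F_j$ and $H_j$ gives the same for $f\in C_c^\infty(W_2)$. Hence $K_1=K_2$ a.e.\ in $\Omega\times(W_1\cup W_2)\times I$.

If $W_1$ satisfies (a), every ray from a point of $\Omega$ meets the open set $W_1\cap E$. If $W_1$ satisfies (b), this holds for an open set of directions, and the profiles are analytic on the connected manifold $\Sp$. In both cases $a_1=a_2$ a.e. So $K_1=K_2$ a.e.\ in $\Omega\times E\times I$ as well.

\textbf{The interior jumps.} Use (\ref{gram1}) with $F_j=e^\xi$ and $H_j=e^\eta$, where $\xi,\eta\in\mathbb Q^n$. By Corollary \ref{runge}, $U_1(t,\tau)=U_2(t,\tau)$ for a.e.\ $\tau<t$. By (\ref{duhamel}), $\cG_1=\cG_2$ on $L^2(Q)$, and then on $L^2(I;V^*)$ by density. Now $\cG_j$ is the inverse of $\partial_t+\cL_{K_j}+q_j$, acting on
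$$\{w\in L^2(I;V)\cap H^1(I;V^*):w(0)=0\}.$$
So these two operators coincide. In particular
\begin{equation}\label{forms}
\int_I(\cE_{1,t}-\cE_{2,t})(w(t),z(t))\,dt+((q_1-q_2)w,z)_Q=0,\qquad w,z\in C_c^\infty(Q).
\end{equation}
Take $w,z$ with disjoint supports in the space variable. By (\ref{disj}), $K_1=K_2$ a.e.\ in $\Omega\times\Omega\times I$.

\textbf{The potential.} The contributions of $\Omega\times\Omega$ to the two forms now cancel, and (\ref{forms}) becomes
$$\int_Q\Big(q_1-q_2+\int_{\R^n\setminus\Omega}(|K_1|-|K_2|)\,dy\Big)w\bar z\,dxdt=0.$$
Since $K_1=K_2$ for $y\in Y$, this proves (ii). For the last assertion there, note that $\partial\Omega$ has measure zero.
\end{proof}

\subsection{The gauge covariant magnetic operator}
The kernel $K_A$ satisfies (\ref{K}). A ray that leaves the convex set $\Sigma$ does not return to it. So (\ref{tail}) holds with $E=\R^n\setminus\Sigma$ and
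\begin{equation}\label{phase}
a(x,t,\theta)=c_{n,s}e^{-i\Phi(x,t,\theta)},\qquad\Phi(x,t,\theta)=\int_0^\infty\theta\cdot A(x+r\theta,t)\,dr.
\end{equation}
This profile is defined and smooth for all $x\in\R^n$, and $W_1,W_2$ are admissible. The profile is not positive, so Corollary \ref{runge} is not available. We use wave packets in its place.

\begin{proof}[Proof of Theorem \ref{mag}]
\textbf{The gauge.} We have $K_{A+\nabla\phi}(x,y,t)=e^{i\phi(x,t)}K_A(x,y,t)e^{-i\phi(y,t)}$. Hence $u\mapsto e^{i\phi}u$ maps solutions for $(A,q)$ to solutions for $(A+\nabla\phi,q-i\partial_t\phi)$. If $\phi=0$ outside $\Sigma$, this map preserves the data in $W_1$ and $W_2$. Also, a smooth closed one-form that vanishes outside $\Sigma$ is the gradient of such a $\phi$: integrate it from a fixed point of the connected set $E$. This proves the ``if'' parts of (i) and (ii).

\textbf{The magnetic field in (i).} Assume (\ref{IDN}). Take $g=\chi_1f$ and $h=\chi_2f'$, where $\chi_1,\chi_2\in C_c^\infty(I)$ are arbitrary and $f\in C_c^\infty(W_1)$, $f'\in C_c^\infty(W_2)$ have disjoint supports. By (\ref{gram1}) and (\ref{duhamel}), the last term in (\ref{DN}) does not depend on $j$. Hence neither does the term before it. By (\ref{disj}), $K_1=K_2$ on $W_2\times W_1\times I$ off the diagonal.

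A line $\ell$ that meets $\Sigma$ contains a point of $W_1$ and a point of $W_2$ on opposite sides of $\ell\cap\Sigma$. Therefore
\begin{equation}\label{xray}
\int_\ell(A_2(t)-A_1(t))\in2\pi\mathbb Z\qquad\text{for every oriented line }\ell.
\end{equation}
The integral is continuous under translations of $\ell$ and vanishes when $\ell$ misses $\Sigma$, so it is always zero. By the Fourier slice theorem, $\theta\cdot(\hat A_2-\hat A_1)(\xi,t)=0$ whenever $\theta\perp\xi$. Thus $A_2(t)-A_1(t)$ is closed, and $A_2-A_1=\nabla\phi$ with $\phi$ as in the statement. We replace $(A_1,q_1)$ by $(A_2,q_1-i\partial_t\phi)$. It remains to prove $q_1=q_2$ when $A_1=A_2=A$.

\textbf{The potential in (i).} Now $B_1=B_2=B$ and $\cG_1-\cG_2=\cG_2(q_2-q_1)\cG_1$. By (\ref{DN}),
\begin{equation}\label{aless}
((q_2-q_1)\cG_1F,\cG_2^*F)_Q=0
\end{equation}
for each $F$ that lies in the closure of $\{Bg:g\in C_c^\infty(W_j\times I)\}$ for both $j=1$ and $j=2$. By Proposition \ref{waves} these closures contain $\chi e^\xi$ for $\chi\in C_c^\infty(I)$. So for $\psi\in C_c^\infty(\Omega)$, $\omega\in\Sp$ and $\lambda\geq1$ they contain
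\begin{equation}\label{packet}
F_\lambda:=(2\pi)^{-n}\int\chi e^\xi\,\hat\psi(\xi-\lambda\omega)\,d\xi.
\end{equation}
Put
\begin{equation}\label{ansatz}
w_\lambda(x,t):=\chi(t)\psi(x)p(x,t,\omega)e^{i\lambda x\cdot\omega}\in C_c^\infty(Q).
\end{equation}
By Lemma \ref{osc}, $\cL_{K_A}w_\lambda-F_\lambda\to0$ in $L^2(I;V^*)$ as $\lambda\to\infty$. Each of $\partial_tw_\lambda$, $q_1w_\lambda$ and $\bar q_2w_\lambda$ is $e^{i\lambda x\cdot\omega}$ times a fixed function in $L^2(Q)$. So each tends to $0$ in $L^2(I;H^{-s}(\R^n))$, by Plancherel's theorem and dominated convergence. Proposition \ref{lions} and its dual version now give
$$\cG_1F_\lambda-w_\lambda\to0,\qquad\cG_2^*F_\lambda-w_\lambda\to0\qquad\text{in }L^2(Q).$$
Passing to the limit in (\ref{aless}) we get
$$\int_Q(q_2-q_1)\,|p(x,t,\omega)|^2\,|\chi(t)\psi(x)|^2\,dxdt=0.$$
Hence $(q_2-q_1)|p(\cdot,\cdot,\omega)|^2=0$ a.e., simultaneously for all $\omega$ in a countable dense subset of $\Sp$.

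Fix $(x,t)$. The function $\Phi(x,t,\theta)-\Phi(x,t,-\theta)$ is real, odd and continuous on $\Sp$, so it has a zero $\theta_0$. By (\ref{phase}), $a(x,t,\theta_0)=a(x,t,-\theta_0)\neq0$. Thus $a(x,t,\cdot)$ is not odd, and $p(x,t,\cdot)\not\equiv0$ by Lemma \ref{cosine}. We conclude that $q_1=q_2$.

\textbf{The stationary problem.} By Lemma \ref{form} and the Fredholm alternative, $\cL_{K_j}+q_j:V\to V^*$ has a bounded inverse $G_j$. The analogue of (\ref{DN}) is
$$\langle\Lambda_jf,f'\rangle=\cE_j(f,f')-(G_jB_jf,B_jf').$$
Off the diagonal, $-\Lambda_j$ has the kernel
$$M_j(y,y')=K_j(y,y')+\big(G_jK_j(\cdot,y'),K_j(\cdot,y)\big),\qquad y,y'\in E.$$
Since $(K_1-K_2)(y,y')=0$ unless the segment $[y,y']$ meets $\Sigma$, the function $M=M_1-M_2$ is continuous on $E\times E$. If the data agree, then $M=0$ on $W_2\times W_1$.

Fix $y'\in E$, and let $D\supset\Sigma$ be bounded, convex and open. We claim that $M(\cdot,y')$ has the form (\ref{rays}). For the terms containing $G_j$ this follows from (\ref{tail}), with $d=0$. For $K_1-K_2$ we use polar coordinates centred at $y'$. Only rays that meet $\Sigma$ contribute. Let $x(\theta)=y'+d(\theta)\theta$ be the first point of $\Sigma$ on such a ray. Before this point $K_1-K_2$ vanishes. At the points $y=x(\theta)+r\theta\in E$ with $r>0$, it equals $(r+d(\theta))^{-n-2s}$ times a bounded function of $\theta$ alone. This proves the claim. The same argument applies to $M(y,\cdot)$ for fixed $y\in E$.

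We apply Lemma \ref{shell} first in $y$ and then in $y'$. It follows that $M(y,y')=0$ whenever $|y|$ and $|y'|$ are large. Take $y=x+R\theta$ and $y'=x-R\theta$. The terms containing $G_j$ are $O(R^{-2n-4s})$. Multiplying by $(2R)^{n+2s}$ and letting $R\to\infty$ gives (\ref{xray}). As before $dA_1=dA_2$, and a time-independent gauge reduces us to $A_1=A_2$. The argument from (\ref{aless}) onwards, with $G_j$ in place of $\cG_j$ and with $\chi$ and $\partial_t$ omitted, gives $q_1=q_2$.
\end{proof}

\subsection{Two counterexamples}
Neither (\ref{tail}) nor admissibility can be dropped from Theorem \ref{main}.

\begin{prop}\label{counter}
In each of the following situations there are positive time-independent kernels $K_1,K_2$, smooth off the diagonal in $\Omega\times\Omega$ and satisfying (\ref{K}), that differ on $\Omega\times\Omega$.
\begin{itemize}
\item[(i)] $\cL_{K_1}=(-\Delta)^s$, $q_1=q_2=0$, and (\ref{IDN}) holds with $W_1=W_2=\Omega_e$.
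\item[(ii)] $W$ is any bounded open set such that a hyperplane strictly separates $\bar W$ from $\bar\Omega$. Both kernels satisfy (\ref{tail}) with $E=\Omega_e$ and the same smooth positive profile. The identity (\ref{IDN}) holds with $W_1=W_2=W$, $q_1=0$ and some smooth $q_2$.
\end{itemize}
\end{prop}
\begin{proof}
Let $K_1=a(\frac{y-x}{|y-x|})|y-x|^{-n-2s}$ with $a$ smooth, even and positive, and write $\cL=\cL_{K_1}$. Let $X$ be an infinite dimensional space of real functions in $C_c^\infty(\Omega)$.

Some plane $Z\subset X$ is not invariant under $1_\Omega\cL$. Otherwise every line in $X$ would be invariant, so $1_\Omega\cL$ would be a scalar on $X$. By Lemma \ref{form} the norms of $V$ and $L^2$ would then be equivalent on $X$, which contradicts the compactness of $V\subset L^2(\Omega)$.

Let $\phi_1,\phi_2$ be an orthonormal basis of $Z$. Let $O$ be the unitary operator on $L^2(\R^n)$ that rotates $Z$ by a small angle $\epsilon>0$ and fixes $Z^\perp$. It preserves $V$ and fixes functions supported in $\Omega_e$. Hence $u\mapsto O^*u$ shows that $\partial_t+\cL$ and $\partial_t+O^*\cL O$ have the same Dirichlet-to-Neumann map.

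The operator $O^*\cL O-\cL$ has a smooth real symmetric kernel $N$. It is a linear combination, with coefficients of size at most $C\epsilon$, of
$$\phi_k(x)\,\cL\phi_l(y),\qquad\cL\phi_l(x)\,\phi_k(y),\qquad\phi_k(x)\phi_l(y).$$
So $|N|\leq C\epsilon\langle x-y\rangle^{-n-2s}\leq K_1/2$ for small $\epsilon$. Moreover $N\not\equiv0$ on $\Omega\times\Omega$. Otherwise $1_\Omega\cL$ would commute with $O$ on $C_c^\infty(\Omega)$ and would preserve $Z$, which spans the range of $O-\mathrm{Id}$.

For (i), take $a=c_{n,s}$ and let $X$ consist of the functions with mean zero. Then $\int N(x,y)\,dy=0$. Hence $O^*\cL O=\cL_{K_2}$ with $K_2=K_1-N$.

For (ii), choose coordinates in which the hyperplane is $x_n=0$. Choose $a$ so that $a(\theta)=|\theta_n|^{-n-2s}$ for all directions joining $\bar\Omega$ to $\bar W$. Then $K_1=|x_n-y_n|^{-n-2s}$ on $\Omega\times W$. Let $X$ consist of the derivatives $\partial_1\psi$ of real $\psi\in C_c^\infty(\Omega)$. Then $\cL\phi_k=0$ in $W$, so $N$ vanishes on $(\Omega\cup W)\times W$. Put
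$$K_2=K_1-1_{\Omega\times\Omega}N,\qquad q_2(x)=\int_\Omega N(x,y)\,dy\quad(x\in\Omega).$$
The forms of $\cL_{K_2}+q_2$ and $O^*\cL O$ agree on $V+C_c^\infty(W)$. This gives (\ref{IDN}).
\end{proof}

\appendix
\section{Appendix}
The first lemma is proved by the standard method of freezing coefficients.

\begin{lemma}\label{solve}
Let $b$ be positive and continuous on $\R^n\times\Sp$ and equal to $1$ for large $|x|$. There are $\lambda\geq1$ and $\epsilon_0,C>0$ with the following property. If $b'$ is real and continuous, $\sup|b'-b|\leq\epsilon_0$, and $f\in L^2(\R^n)$ is real, then $(\lambda+P_{b'})u=f$ has a real solution with $\|u\|_{H^{2s}}\leq C\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
Let $\epsilon>0$. Choose finitely many points $x_k$ and smooth real functions $\chi_k$, each constant outside a compact set, such that
$$\sum_k\chi_k^2=1,\qquad|b(x,\theta)-b(x_k,\theta)|\leq\epsilon\quad\text{on }\operatorname{supp}\chi_k\times\Sp.$$
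The operator $P_k=P_{b(x_k,\cdot)}$ is a Fourier multiplier with a real even symbol, which is at least $c|\xi|^{2s}$. For $\lambda\geq1$ the functions $u_k=(\lambda+P_k)^{-1}\chi_kf$ therefore satisfy
$$\|u_k\|_{H^{2s}}+\lambda^{1/2}\|u_k\|_{H^s}\leq C\|\chi_kf\|_{L^2},$$
with $C$ independent of $\epsilon$ and $\lambda$. Put $Rf=\sum_k\chi_ku_k$. Then
$$(\lambda+P_b)Rf-f=\sum_k\chi_k(P_b-P_k)u_k+\sum_k[P_b,\chi_k]u_k.$$
By the pointwise Cauchy--Schwarz inequality and (\ref{Pb}), the squared $L^2$ norm of the first sum is at most
$$\sum_k\|(P_b-P_k)u_k\|_{L^2(\operatorname{supp}\chi_k)}^2\leq C\epsilon^2\|f\|_{L^2}^2.$$
For the second sum we use
$$\big||\theta\cdot\xi|^{2s}-|\theta\cdot\eta|^{2s}\big|\leq C\langle\xi-\eta\rangle^2\langle\eta\rangle^s,$$
which holds because $2s-1\leq s$. Since $\chi_k$ is a constant plus a test function, Young's inequality on the Fourier side shows that $[|\theta\cdot\nabla|^{2s},\chi_k]$ maps $H^s$ to $L^2$, uniformly in $\theta$. So the second sum has norm at most $C_\epsilon\lambda^{-1/2}\|f\|_{L^2}$.

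Choose $\epsilon$ and then $\lambda$ so that $\|(\lambda+P_b)R-\mathrm{Id}\|\leq1/4$ on $L^2$. The operator $R$ is bounded from $L^2$ to $H^{2s}$. By (\ref{Pb}), $\|(\lambda+P_{b'})R-\mathrm{Id}\|\leq1/2$ when $\epsilon_0$ is small. Take $u=R[(\lambda+P_{b'})R]^{-1}f$. All operators involved preserve real functions.
\end{proof}

\begin{lemma}\label{osc}
The functions in (\ref{packet}) and (\ref{ansatz}) satisfy $\|\cL_{K_A}w_\lambda-F_\lambda\|_{L^2(I;V^*)}\leq C\lambda^{s-1}$.
\end{lemma}
\begin{proof}
We suppress $t$; all bounds are uniform in it. For $w\in C_c^\infty(\R^n)$, the value $\cL_{K_A}w(x)$ is obtained by applying $(-\Delta)^s$ to $y\mapsto e^{i\int_y^xA}w(y)$ and putting $y=x$. Hence both $\cL_{K_A}w_\lambda$ and $F_\lambda$ have the form
\begin{equation}\label{oscint}
e^{i\lambda x\cdot\omega}(2\pi)^{-n}\int e^{ix\cdot\zeta}\,m(x,\lambda\omega+\zeta)\,\hat h(x,\zeta)\,d\zeta,
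\end{equation}
where $\hat h$ is the Fourier transform of $h(x,y)$ in $y$. For the first function $m=|\xi|^{2s}$ and $h=e^{i\int_y^xA}\chi\psi(y)p(y,\omega)$. For the second, $m=p(x,\xi)$ and $h=\chi\psi(y)$.

Let $x$ stay in a fixed ball containing $\bar\Omega$. Then $\hat h$ and $\nabla_x\hat h$ decay rapidly in $\zeta$. The symbol $m$ is homogeneous of degree $2s$ and smooth for $\xi\neq0$. Treating $|\zeta|\leq\lambda/2$ and $|\zeta|>\lambda/2$ separately gives
$$\big|\partial_x^\beta\big(m(x,\lambda\omega+\zeta)-m(x,\lambda\omega)\big)\big|\leq C\lambda^{2s-1}\langle\zeta\rangle^2,\qquad|\beta|\leq1.$$
If we replace $m(x,\lambda\omega+\zeta)$ by $m(x,\lambda\omega)$ in (\ref{oscint}), we get $\lambda^{2s}w_\lambda$ in both cases. After a cutoff, it follows that $\cL_{K_A}w_\lambda-F_\lambda=e^{i\lambda x\cdot\omega}r_\lambda$ in $\Omega$, with $\|r_\lambda\|_{H^1(\R^n)}\leq C\lambda^{2s-1}$. Finally $\langle\zeta+\lambda\omega\rangle^{-s}\leq C\lambda^{-s}\langle\zeta\rangle^s$, so
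$$\|e^{i\lambda x\cdot\omega}r_\lambda\|_{H^{-s}}\leq C\lambda^{-s}\|r_\lambda\|_{H^s}\leq C\lambda^{s-1}.$$
\end{proof}

\end{document}
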